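# Large deviations for the speed of coming down from infinity of the Λ-coalescent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability that the number of blocks $N_t$ of a Λ-coalescent is far from its speed $v_t$ of coming down from infinity. For upper deviations, we prove that $-\log\mathbb P(N_t\ge n)$ is given by an explicit variational formula, up to a factor $1+\varepsilon$ and an additive term that is bounded for small $t$. The estimate is uniform in Λ and $n$, and it extends to regular Ξ-coalescents. Under regular variation, and in particular for Beta-coalescents, we compute the resulting large and moderate deviation rates. Lower deviations are of a different nature: except for Kingman's coalescent, they are not exponentially small in $v_t$. Under regular variation we show that $t^{-\kappa}\,\mathbb P(N_t\le xv_t)$ converges to an explicit constant, where $\kappa$ is the least number of macroscopic mergers that can produce the deviation.

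## 1. Introduction

Let Λ be a probability measure on $[0,1]$. In the Λ-coalescent of Pitman [12] and Sagitov [14], each given group of $j$ blocks out of $k$ merges at rate $\int y^{j-2}(1-y)^{k-j}\Lambda(dy)$. The number of blocks $(N_t)_{t\ge0}$ is then a Markov chain that jumps from $k$ to $k-m$ at rate
$$q_k(m)=\binom{k}{m+1}\int_{[0,1]}y^{m-1}(1-y)^{k-m-1}\Lambda(dy),\qquad 1\le m\le k-1. \tag{1.1}$$
The choice $\Lambda=\delta_0$ gives Kingman's coalescent, and the Beta$(a,b)$ distribution gives the Beta-coalescent. The Ξ-coalescents [17] also allow several mergers at the same time.

The behavior at small times is governed by the functions
$$\psi(z):=\int_{[0,1]}(e^{-zy}-1+zy)\,y^{-2}\Lambda(dy),\qquad \phi(z):=\psi(z)/z .$$
Here and below, integrands are extended by continuity at $y=0$. Suppose that $\Lambda(\{1\})=0$. The coalescent *comes down from infinity*, meaning that $N_t<\infty$ for $t>0$ although $N_0=\infty$, if and only if $\int^\infty dz/\psi(z)<\infty$ [16, 4]. In that case, Berestycki, Berestycki and Limic [2, Thm. 1] proved that
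$$\frac{N_t}{v_t}\underset{t\to0}{\longrightarrow}1\quad\text{a.s.},\qquad\text{where }\int_{v_t}^\infty\frac{dz}{\psi(z)}=t. \tag{1.2}$$
Regularly varying cases had been treated in [3, 4], and regular Ξ-coalescents are treated in [8]. The fluctuations around $v_t$ are stable for Beta-like measures [9, 11] and Gaussian when Λ has an atom at $0$ [10].

The large deviations associated with (1.2) are much less understood. For Kingman's coalescent, exponential bounds were given in [1], and Depperschmidt, Pfaffelhuber and Scheuringer [6] found the rate function. Sagitov and France [15] extended that result to pure death processes with regularly varying rates. These works write the hitting time of a level as a sum of independent exponential variables, which is no longer possible when levels can be skipped. Véchambre [18] proved a large deviation principle for the absorption time of Beta$(a,b)$-coalescents with $a>1$, which do not come down from infinity. To our knowledge, the large deviations in (1.2) have not been determined for any coalescent with multiple mergers, including the Beta-coalescent. This is the problem that we address.

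We write $\mathbb P_M$ for the law of the coalescent started from $M\le\infty$ blocks, and $\mathbb P:=\mathbb P_\infty$. We set $\lambda_k:=\sum_m q_k(m)$ and $\nu(dy):=y^{-2}\Lambda(dy)$ on $(0,1]$. The function $\phi$ is increasing and concave, with $\phi(0+)=0$. Moreover $\psi(z)\le z^2/2$, so that $v_t\ge 2/t$.

## 2. Main results

### 2.1. Upper deviations of an arbitrary coalescent

Our first result holds for every non-trivial exchangeable coalescent, that is, every Ξ-coalescent with $\Xi\neq0$, whose rates $q_k(m)$ satisfy
$$\sum_m m^2q_k(m)\le k^2\qquad\text{for all }k\ge2. \tag{2.1}$$
All Λ-coalescents satisfy (2.1), since (1.1) gives $\sum_m m(m+1)q_k(m)=k(k-1)$. We need a few definitions. The function
$$h_k(u):=\sum_m q_k(m)\big(1-(1-u)^m\big)$$
is a concave increasing bijection from $[0,1]$ to $[0,\lambda_k]$. For $0\le\theta<\lambda_k$ we set
$$u_k(\theta):=h_k^{-1}(\theta),\qquad p_k(\theta):=-\log(1-u_k(\theta)).$$
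The sequence $\lambda_k$ is non-decreasing (see Lemma 3.1). For $2\le n\le M\le\infty$, with $n$ finite, we can therefore define
$$\mathcal I_M(n,t):=\sup_{0\le\theta<\lambda_n}\Big\{\theta t-\sum_{k=n+1}^Mp_k(\theta)\Big\},\qquad \mathcal I:=\mathcal I_\infty. \tag{2.2}$$

**Theorem 2.1.** *For every $\varepsilon>0$ there is a constant $C_\varepsilon$, depending only on $\varepsilon$, with the following property. For every exchangeable coalescent satisfying (2.1), all $2\le n\le M\le\infty$ and all $t>0$,*
$$\mathcal I_M(n,t)\ \le\ -\log\mathbb P_M(N_t\ge n)\ \le\ (1+\varepsilon)\,\mathcal I_M(n,t)+C_\varepsilon(1+t). \tag{2.3}$$

Since no relation between $n$ and $t$ is assumed, the theorem covers moderate and large deviations at once.

**Corollary 2.2.** *Let $t\to0$ and let $n=n(t)\ge 2$ be arbitrary. Then $\mathbb P(N_t\ge n)\to0$ if and only if $\mathcal I(n,t)\to\infty$, and in that case*
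$$-\log\mathbb P(N_t\ge n)\sim\mathcal I(n,t).$$
*For every Λ-coalescent that comes down from infinity, this applies whenever $\liminf n/v_t>1$.*

The corollary is immediate from (2.3) and (1.2). For Kingman's coalescent, $\mathcal I(n,t)$ is a Cramér transform of a hitting time, as in [6]. In general, (2.2) is obtained by treating the process near level $k$ as a random walk with jump rates $q_k$. Theorem 2.1 may thus be viewed as a state-dependent version of the uniform lower tail estimates of Jain and Pruitt [7] for subordinators. Because of the additive term, it does not identify rates that are $O(t)$ as $t\to\infty$, which is the regime of [18].

**Remark 2.3.** Write $\Xi=c\,\delta_0+\Xi_0$, where $\Xi_0$ has no atom at $0$. In an event with frequencies $(y_i)$, the number $B$ of blocks falling in one of the boxes is binomial with parameters $k$ and $\sum y_i$, and $m^2\le B(B-1)$. Hence
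$$\sum_m m^2q_k(m)\le k^2\Big(c+\int\frac{(\sum y_i)^2}{\sum y_i^2}\,d\Xi_0\Big).$$
Every Ξ-coalescent that is regular in the sense of [8] therefore satisfies (2.1) after a linear time change.

The first inequality in (2.3) comes from a comparison with an explicit test sequence. Such comparisons are also used in [18], with quotients of Gamma functions as test sequences. The main work is the second inequality. We tilt the rates $q_k(m)$ by $e^{-p_km}$, but for an irregular Λ it is not clear that the hitting time concentrates under the tilted law. We therefore also delete blocks at a small, carefully chosen rate. Deletions can only reduce the probability of interest, and they make the drift large enough to obtain concentration uniformly in Λ.

### 2.2. Explicit rates under regular variation

Assume that $\psi$ is regularly varying at infinity with index $\alpha\in(1,2]$. This holds for the Beta$(a,b)$-coalescent with $a\in(0,1)$, where $\alpha=2-a$. It also holds, with $\alpha=2$, whenever $\Lambda(\{0\})>0$. By Lemma A.2,
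$$D_\alpha(u):=\frac{u-u^\alpha}{1-u}$$
is an increasing bijection from $[0,1)$ to $[0,\alpha-1)$. We define
$$A_\alpha(r):=-\int_1^\infty\log\big(1-D_\alpha^{-1}(ry^{-\alpha})\big)\,dy,\qquad J_\alpha(x):=\sup_{0\le r<\alpha-1}\Big\{\frac{r\,x^\alpha}{\alpha-1}-xA_\alpha(r)\Big\}.$$

**Theorem 2.4.** *Let $\Lambda(\{1\})=0$ and let $\psi$ be regularly varying with index $\alpha\in(1,2]$.*

*(i) For every $x>1$ we have $J_\alpha(x)\in(0,\infty)$ and*
$$\lim_{t\to0}\frac1{v_t}\log\mathbb P(N_t\ge xv_t)=-J_\alpha(x).$$

*(ii) Assume $\alpha<2$. Let $\varepsilon_t>0$ tend to $0$ as $t\to0$, and define $w_t$ by $\phi(w_t)=\varepsilon_t/t$. If $\varepsilon_tw_t\to\infty$, then*
$$-\log\mathbb P\big(N_t\ge(1+\varepsilon_t)v_t\big)\sim\Big(1-\frac1\alpha\Big)\Big(1+\frac1\alpha\Big)^{1/(\alpha-1)}\varepsilon_tw_t .$$

For $\alpha=2$ we have $D_2(u)=u$, and $J_2$ is the rate function of [6], up to normalization. For $\alpha<2$ the rate differs from that of a pure death process with the same speed. Indeed $J_\alpha(x)\sim x^\alpha$ as $x\to\infty$, whereas the rate found in [15] is equivalent to $x^\alpha/(\alpha-1)$.

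For Beta-coalescents, $\psi(z)\sim cz^\alpha$ and $\varepsilon_tw_t\sim(\varepsilon_t^\alpha/(ct))^{1/(\alpha-1)}$. Part (ii) then covers all $t^{1/\alpha}\ll\varepsilon_t\ll1$, that is, the whole range between the stable fluctuations of [9, 11] and part (i).

### 2.3. Lower deviations

For Kingman's coalescent, lower deviations are also exponentially small in $v_t$ [6]. We show that this is the only such Λ-coalescent. Let $\Lambda\ne\delta_0$, and let $\eta\in(0,1]$ be the largest point of the support of Λ. For $x\in(0,1)$ we set
$$\kappa=\kappa(x):=\min\{j\ge1:(1-\eta)^j\le x\}.$$

**Theorem 2.5.** *Let $\Lambda\neq\delta_0$, with $\Lambda(\{1\})=0$, come down from infinity, and let $x\in(0,1)$.*

*(i) There is $C<\infty$ such that $\mathbb P(N_t\le xv_t)\le Ct^\kappa$ for small $t$. If $(1-\eta)^\kappa<x$, there is $c>0$ such that $\mathbb P(N_t\le xv_t)\ge c\,\phi(v_t)^{-\kappa}$ for small $t$.*

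*(ii) If $\psi$ is regularly varying with index $\alpha\in(1,2]$, then*
$$\lim_{t\to0}\frac{\mathbb P(N_t\le xv_t)}{t^\kappa}=\int_{(0,1)^\kappa}\int_{0<s_1<\dots<s_\kappa<1}\mathbf 1_{\{a(s,y)\ge x^{1-\alpha}\}}\,ds\,\nu^{\otimes\kappa}(dy), \tag{2.4}$$
*where, with $s_0=0$ and $s_{\kappa+1}=1$,*
$$a(s,y):=\sum_{i=0}^\kappa(s_{i+1}-s_i)\prod_{j=i+1}^{\kappa}(1-y_j)^{1-\alpha}.$$
*The limit is finite, and it is positive if $(1-\eta)^\kappa<x$.*

Since $\phi(v_t)\le v_t$, part (i) shows that lower deviations are never smaller than a power of $v_t$. The two bounds in (i) have the same order when $t\phi(v_t)$ is bounded, as it is in the setting of (ii). We do not determine the exact order when $t\phi(v_t)$ is unbounded, or at the exceptional values $x=(1-\eta)^\kappa$.

Exponents that count large jumps are familiar from heavy-tailed large deviations [13]. For Beta-coalescents, $\eta=1$ and $\kappa=1$, so (2.4) reads
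$$\mathbb P(N_t\le xv_t)\sim t\int_{1-x}^1\Big(1-\frac{x^{1-\alpha}-1}{(1-y)^{1-\alpha}-1}\Big)\nu(dy).$$

### 2.4. Organization of the paper

Theorem 2.1 is proved in Section 3, Theorem 2.4 in Section 4 and Theorem 2.5 in Section 5. The Appendix contains formulas and asymptotics for the functions $h_k$.

## 3. Upper deviations of an arbitrary coalescent

### 3.1. Basic properties

The restriction of an exchangeable coalescent to a subset of its initial blocks is a coalescent with the same rates. Hence $\mathbb P_k(N_s\ge n)$ is non-decreasing in $k$ and tends to $\mathbb P_\infty(N_s\ge n)$. In particular,
$$\mathbb P_k(N_s\ge n)\ge\mathbb P_n(N_s\ge n)=e^{-\lambda_ns}\qquad\text{for }k\ge n. \tag{3.1}$$
The same property controls how the rates depend on $k$. We write $S_k(f):=\sum_m q_k(m)f(m)$.

**Lemma 3.1** (consistency). *If $f$ is non-decreasing on $\{0,1,\dots\}$ and $f(0)=0$, then for $k\ge3$,*
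$$0\le S_k(f)-S_{k-1}(f)\le\frac2k\sum_m q_k(m)\,m\,\big(f(m)-f(m-1)\big).$$

*Proof.* Start from $k$ blocks and ignore one of them, chosen uniformly. The others form a coalescent with $k-1$ blocks. Consider a collision that involves $b$ of the $k$ blocks and decreases their number by $m$. Each merging group has at least two members, so $b\le2m$. With probability $b/k$ the ignored block is involved, and the decrease among the other blocks is $m-1$. Otherwise it is $m$. Thus $S_k(f)-S_{k-1}(f)$ is the sum, over collisions, of their rate multiplied by $\frac bk(f(m)-f(m-1))$. ∎

It follows that $\lambda_k$ and $h_k(u)$ are non-decreasing in $k$. Therefore $u_k(\theta)$ and $p_k(\theta)$ are non-increasing in $k$.

**Proposition 3.2.** *For $2\le n\le M<\infty$ we have $\mathbb P_M(N_t\ge n)\le e^{-\mathcal I_M(n,t)}$.*

*Proof.* Fix $0\le\theta<\lambda_n$ and set $g(k):=\mathbf 1_{\{k\ge n\}}\exp\big(\sum_{j=n+1}^kp_j(\theta)\big)$. Since $p_j(\theta)$ is non-increasing in $j$, we have $g(k-m)\le e^{-mp_k(\theta)}g(k)$ for all $k\ge n$ and $m\geq 1$. Therefore
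$$\sum_m q_k(m)\big(g(k-m)-g(k)\big)\le-h_k(u_k(\theta))\,g(k)=-\theta g(k).$$
This also holds trivially for $k<n$, so $e^{\theta s}g(N_s)$ is a supermartingale. We get $\mathbb P_M(N_t\ge n)\le\mathbb E_M[g(N_t)]\le e^{-\theta t}g(M)$, and we optimize over $\theta$. ∎

### 3.2. Construction of a controlled chain

We fix $\delta\in(0,1/4]$. In the rest of Section 3, $C$ denotes a constant that depends only on $\delta$ and may change from line to line. Let $n\le M<\infty$ and
$$0<\theta\le\theta_*:=(1-\delta)\lambda_n .$$
We omit $\theta$ from the notation $u_k,p_k$. Set
$$\rho(z):=1-e^{-z}-ze^{-z}=z^2\int_0^1se^{-sz}\,ds.$$
The function $\rho$ is increasing, $\rho(z)/z^2$ is decreasing, and $z^2e^{-z}\le2\rho(z)$. The corresponding estimate for subordinators is a key tool in [7]. For $k\ge n$ we define
$$R_k:=\sum_m q_k(m)\rho(p_km),\qquad d_k:=\sum_m q_k(m)\,m\,e^{-p_km},\qquad\omega_k:=\frac1{d_k+\delta R_k/p_k}.$$
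Since $R_k+p_kd_k=\theta$, we have
$$\frac{p_k}{\omega_k}=\theta-(1-\delta)R_k\in[\delta\theta,\theta]. \tag{3.2}$$
For $j<n$ we set $p_j:=p_n$, $R_j:=R_n$ and $\omega_j:=\omega_n$.

**Lemma 3.3** (slow variation). *Let $n\ge8$. Then $p_k\le\log(1/\delta)$ for all $k$. Moreover, there is $C_0$, depending only on $\delta$, such that each of the sequences $a_j=p_j$, $a_j=\omega_j$ and $a_j=R_j\omega_j$ satisfies*
$$\Big|\frac{a_j}{a_k}-1\Big|\le C_0\,\frac{k-j}k\qquad\text{for }k\ge n,\quad k/2\le j\le k. \tag{3.3}$$

*Proof.* For $k\ge n$ we have $h_k(u)\ge\lambda_ku\ge\lambda_nu$. Hence $u_k\le1-\delta$, which is the first claim. To prove (3.3), it suffices to show that for $k>n$ the logarithms of $p_{k-1}/p_k$, $R_{k-1}/R_k$ and $\omega_{k-1}/\omega_k$ are at most $C/k$ in absolute value.

Lemma 3.1 with $f(m)=1-(1-u)^m$ gives $h_k(u)-h_{k-1}(u)\le\frac{2u}kh_k'(u)$. By concavity,
$$h_k\big((1-2/k)u\big)\le h_k(u)-\tfrac{2u}kh_k'(u)\le h_{k-1}(u).$$
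Taking $u=u_{k-1}$ yields $(1-2/k)u_{k-1}\le u_k\le u_{k-1}$. For $p=-\log(1-u)$ and $u\le1-\delta$ we have $d\log p/d\log u\le1/\delta$. This gives the bound on $p_{k-1}/p_k$.

Next take $f(m)=\rho(p_km)$. Then $f(m-1)\ge(1-1/m)^2f(m)$, so $m(f(m)-f(m-1))\le2f(m)$. We also have
$$\rho(p_km)\le\rho(p_{k-1}m)\le(p_{k-1}/p_k)^2\rho(p_km).$$
Lemma 3.1 now gives $(1-4/k)R_k\le R_{k-1}\le(p_{k-1}/p_k)^2R_k$, which is the bound on $R_{k-1}/R_k$. In particular $|R_k-R_{k-1}|\le C\theta/k$, and the bound on $\omega_{k-1}/\omega_k$ follows from (3.2). ∎

We choose $\zeta\in(0,1/8]$, depending only on $\delta$, with $C_0\zeta\le\delta$. Until the end of this subsection we assume $n\ge1/\zeta$. By (2.1),
$$\sum_{m>\zeta k}q_k(m)\le\zeta^{-2}. \tag{3.4}$$
Let $X$ be the chain that starts at $M$, is stopped when it enters $\{1,\dots,n\}$, and makes two kinds of jumps from a state $k>n$ under a law $Q$:

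- *mergers*, of size $m\le\zeta k$, at rate $q_k(m)e^{-p_km}$;
- *deletions*, of size $1$, at rate $c_k:=\delta R_k/p_k+\sum_{m>\zeta k}q_k(m)\,m\,e^{-p_km}$.

Let $\tilde q_k(m)$ be the total rate of jumps of size $m$. All jumps have size at most $\zeta k$, and
$$\sum_m m\,\tilde q_k(m)=\frac1{\omega_k},\qquad\sum_m(p_km)^2\tilde q_k(m)\le C(1+R_k),\qquad\sum_m m^2\tilde q_k(m)\le2k^2. \tag{3.5}$$
The identity holds by the choice of $c_k$. In the first inequality, mergers contribute at most $2R_k$. By (3.4), deletions contribute $p_k^2c_k\le\log(1/\delta)(R_k+\zeta^{-2})$. The second inequality follows from (2.1) and
$$c_k\le1/\omega_k\le\theta/p_k\le\sum_m m\,q_k(m)\le k^2.$$

The nominal duration and the nominal entropy cost of the descent of $X$ are
$$\tau:=\sum_{k=n+1}^M\omega_k,\qquad K:=\sum_{k=n+1}^MR_k\omega_k .$$
Multiplying (3.2) by $\omega_k$ and summing, we obtain
$$\theta\tau-\sum_{k=n+1}^Mp_k=(1-\delta)K. \tag{3.6}$$

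**Proposition 3.4.** *There is $B$, depending only on $\delta$, with the following property. Let $t>0$ and*
$$s(\theta):=\tau-\frac{\delta K+B(1+t)}\theta. \tag{3.7}$$
*If $s=s(\theta)$ belongs to $(0,t]$, then $-\log\mathbb P_M(N_s\ge n)\le(1-\delta)^{-3}K+C(1+t)$.*

*Proof.* The constants $C$ in this proof do not depend on $B$. Let $\sigma$ be the minimum of $s$ and the entrance time of $X$ in $\{1,\dots,n\}$. Set $E:=\mathbb E^Q\int_0^\sigma R_{X_r}\,dr$, which is finite.

*Step 1: bound on the cost.* Let $U(k):=\sum_{j=k+1}^MR_j\omega_j$. By (3.3), (3.5) and $C_0\zeta\le\delta$, the drift of $U(X)$ at a state $k>n$ is at least
$$(1-\delta)R_k\omega_k\sum_m m\,\tilde q_k(m)=(1-\delta)R_k.$$
Hence $(1-\delta)E\le\mathbb E^Q[U(X_\sigma)]$. Since $R_n\omega_n\le\theta\omega_n\le p_n/\delta$, we also have
$$U(X_\sigma)\le K+\delta^{-1}p_n(n-X_\sigma)^+.$$
If $X$ enters $\{1,\dots,n\}$ by a jump of size $m$ from $k$, then $n\geq k/2$, and (3.3) gives $p_n(n-X_\sigma)^+\le Cp_km$. By (3.5), the expected sum of $(p_km)^2$ over all jumps up to time $\sigma$ is at most $C(E+t)$. Therefore
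$$(1-\delta)E\le K+C\sqrt{E+t}\le K+\delta(1-\delta)E+C(1+t),$$
that is,
$$E\le(1-\delta)^{-2}K+C(1+t). \tag{3.8}$$

*Step 2: the chain stays above $n$.* Let $W(k):=\theta\sum_{j=k+1}^M\omega_j$. We use (3.3), (3.5), the bound $\theta\omega_k\le p_k/\delta$ and the Cauchy–Schwarz inequality. They show that the drift of $W(X)$ at $k>n$ is at most
$$\theta+C\sum_m\tilde q_k(m)\,(p_km)\,\frac mk\le\theta+C\sqrt{1+R_k}.$$
Similarly, the predictable quadratic variation of the martingale part of $W(X)$ grows at rate at most $C\sum_m\tilde q_k(m)(p_km)^2\le C(1+R_k)$. It follows that $W(X_\sigma)\le\theta s+Z$, where $Z\ge0$ and, by (3.8),
$$\mathbb E^Q[Z]\le C\sqrt{t(E+t)}+C\sqrt{E+t}\le C\sqrt{(1+t)(K+1+t)}.$$
On $\{X_s\le n\}$ we have $W(X_\sigma)\ge\theta\tau$. On that event, for $B\ge2$,
$$Z\ge\delta K+B(1+t)\ge\sqrt{2\delta B}\,\sqrt{(1+t)(K+1+t)}.$$
By Markov's inequality, we can choose $B$, depending only on $\delta$, so that $Q(X_s>n)\ge1-\delta$.

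*Step 3: change of measure.* Let $\bar P$ be the law under which $X$ makes mergers of all sizes at the original rates $q_k(m)$, and deletions at rate $c_k$. The function $G(k,r):=\mathbb P_k(N_r>n)$ is non-decreasing in $k$, vanishes for $k\le n$, and solves the backward equation of $N$. Therefore $(G(X_r,s-r))_{r\le s}$ is a $\bar P$-supermartingale, and
$$\bar P(X_s>n)\le\mathbb P_M(N_s>n).$$
We record the kind of each jump as part of the path. Deletions have the same rate under $Q$ and $\bar P$, so the relative entropy of $Q$ with respect to $\bar P$ accumulates, at state $k$, at rate
$$\sum_{m\le\zeta k}q_k(m)\rho(p_km)+\sum_{m>\zeta k}q_k(m)\le R_k+\zeta^{-2}.$$
The relative entropy $\mathrm{Ent}$ on $[0,s]$ is thus at most $E+t\zeta^{-2}$. We apply the standard inequality $Q(A)\log(1/\bar P(A))\le\mathrm{Ent}+\log2$ to $A=\{X_s>n\}$. Together with Step 2 and (3.8), it gives the result. ∎

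### 3.3. Proof of Theorem 2.1

Assume first that $M<\infty$. The first inequality is Proposition 3.2, so we turn to the second. If $n<1/\zeta$, then (3.1) and (2.1) give $-\log\mathbb P_M(N_t\ge n)\le\lambda_nt\le t\zeta^{-2}$, which suffices.

Let $n\ge1/\zeta$. The function $s(\cdot)$ in (3.7) is continuous on $(0,\theta_*]$. As $\theta\to0$, the quantity $\tau\le\sum_{k=n+1}^Mp_k/(\delta\theta)$ stays bounded, so $s(\theta)\to-\infty$. We can therefore choose $\theta$ such that either $s(\theta)=t$, or $\theta=\theta_*$ and $s(\theta)<t$. In both cases, with $s=s(\theta)$,
$$\lambda_n(t-s)=\frac{\theta(t-s)}{1-\delta}.$$
By the Markov property and (3.1),
$$\mathbb P_M(N_t\ge n)\ge\mathbb P_M(N_{s^+}\ge n)\,e^{-\lambda_n(t-s)},\qquad s^+:=\max(s,0).$$
The first factor equals $1$ if $s\le0$, and Proposition 3.4 bounds it otherwise. Thus
$$-\log\mathbb P_M(N_t\ge n)\le(1-\delta)^{-3}\big(\theta(t-s)+K\big)+C(1+t).$$
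On the other hand, (3.6) and (3.7) give
$$\mathcal I_M(n,t)\ge\theta t-\sum_{k=n+1}^Mp_k=\theta(t-s)+(1-2\delta)K-B(1+t).$$
Combining these bounds yields (2.3), provided $\delta$ is so small that $(1-\delta)^{-3}(1-2\delta)^{-1}\le1+\varepsilon$.

Finally we let $M\to\infty$. The probabilities converge, so it remains to check that $\mathcal I_M(n,t)\to\mathcal I(n,t)$. For finite $M$, the expression in braces in (2.2) extends to a continuous function $g_M:[0,\lambda_n]\to[-\infty,\infty)$. These functions decrease to a limit $g_\infty$. For each real $c$, the compact sets $\{g_M\ge c\}$ are nested, so $\max g_M\to\max g_\infty$. Monotone convergence gives $g_\infty(\lambda_n)=g_\infty(\lambda_n-)$, and hence $\max g_\infty=\mathcal I(n,t)$. ∎

## 4. Explicit rates: proof of Theorem 2.4

By Theorem 2.1, we only need the asymptotics of $\mathcal I(n,t)$. We write $F(\theta):=\sum_{k>n}p_k(\theta)$, which is convex and non-decreasing. We use the uniform convergence theorem, Potter's bounds and Karamata's theorem [5, Thms. 1.5.2, 1.5.6, 1.5.11]. Fix $\alpha'\in(1,\alpha)$. These results give
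$$t\,\phi(v_t)\to\frac1{\alpha-1},\qquad\frac{\psi(n)}{\psi(k)}\le2\Big(\frac nk\Big)^{\alpha'}\quad\text{for }k\ge n\text{ and }n\text{ large}. \tag{4.1}$$

*Proof of (i).* Let $n=\lceil xv_t\rceil$ and $\theta=r\psi(n)$, with $r\in(0,\alpha-1)$ fixed. By Lemma A.2, $\theta<\lambda_n$ for small $t$, and
$$u_{\lceil ny\rceil}(\theta)\to D_\alpha^{-1}(ry^{-\alpha})\qquad\text{for every }y\ge1.$$
In particular there is $u_*<1$ such that $u_k\le u_n\le u_*$ for all $k\ge n$ and small $t$. Then (A.2) gives $p_k\le Cu_k\le C'\psi(n)/\psi(k)$. By (4.1) and dominated convergence, $F(\theta)/n\to A_\alpha(r)<\infty$. Moreover $t\psi(n)/v_t\to x^\alpha/(\alpha-1)$. Therefore
$$\frac{\theta t-F(\theta)}{v_t}\longrightarrow\frac{r\,x^\alpha}{\alpha-1}-xA_\alpha(r). \tag{4.2}$$
This proves $\liminf\mathcal I(n,t)/v_t\ge J_\alpha(x)$.

For the converse, take a finite grid in $[0,\alpha-1)$ that contains $0$ and whose gaps, including the gap to $\alpha-1$, are at most $\epsilon$. Recall that $\lambda_n/\psi(n)\to\alpha-1$ and that $F$ is non-decreasing. For small $t$, the quantity $\mathcal I(n,t)$ thus exceeds the maximum of $\theta t-F(\theta)$ over the grid points $\theta=r\psi(n)$ by at most $2\epsilon\,t\psi(n)$. We apply (4.2) and let $\epsilon\to0$.

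Finally, $J_\alpha(x)\le x^\alpha$. Since $D_\alpha(u)\sim u$ at $0$, we have $A_\alpha(r)\sim r/(\alpha-1)$ as $r\to0$. Hence $J_\alpha(x)>0$ for $x>1$. ∎

*Proof of (ii).* Write $\varepsilon=\varepsilon_t$, $w=w_t$ and $n=\lceil(1+\varepsilon)v_t\rceil$. The assumption gives $w\to\infty$, and hence $\varepsilon/t\to\infty$. By (4.1), $\phi(w)/\phi(n)\sim(\alpha-1)\varepsilon\to0$. It follows that $w/n\to0$ and $\varepsilon n\to\infty$.

Fix $r>0$ and let $\theta=rw\phi(n)$. Then $\theta/\psi(n)\to0$, so $u_n\to0$. Applying (A.2) with arbitrarily small $u_*$, we get
$$u_k\sim\theta/\psi(k)\qquad\text{uniformly in }k\ge n. \tag{4.3}$$
With $\gamma_k$ as in the Appendix, we decompose
$$\theta t-F(\theta)=\theta\Big(t-\sum_{k>n}\frac1{\gamma_k}\Big)-\sum_{k>n}\frac{p_k\gamma_k-\theta}{\gamma_k}. \tag{4.4}$$

Since $\gamma_k=\psi(k)+O(k)$ by (A.1),
$$t-\sum_{k>n}\frac1{\gamma_k}=\int_{v_t}^n\frac{dz}{\psi(z)}+O\Big(\frac1{\psi(n)}+\frac1{\phi(n)^2}\Big)\sim\frac\varepsilon{\phi(n)}.$$
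Here we used $1/n=o(\varepsilon)$ and $1/\phi(n)=O(t)=o(\varepsilon)$. The first term in (4.4) is therefore equivalent to $r\varepsilon w$.

For the second term, we insert $\theta=h_k(u_k)$ in (A.1). Uniformly in $k>n$,
$$p_k\gamma_k-\theta=\frac{\gamma_k(u_k)}{1-u_k}-\Big(\frac{u_k}{1-u_k}-p_k\Big)\gamma_k=(1+o(1))\,\psi(ku_k)+O(u_k^2\gamma_k).$$
By (4.3), $ku_k\le Cw$ for all $k>n$, and $ku_k/w\to ry^{1-\alpha}$ when $k=\lceil ny\rceil$. Dominated convergence and (4.1) give
$$\sum_{k>n}\frac{\psi(ku_k)}{\gamma_k}\sim\frac{\psi(w)}{\phi(n)}\,r^\alpha\int_1^\infty y^{-\alpha^2}dy\sim\frac{t\psi(w)\,r^\alpha}{\alpha+1}=\frac{r^\alpha}{\alpha+1}\,\varepsilon w .$$
The remaining error is $\sum_{k>n}O(u_k^2)=O(w^2/n)$. Its ratio to $\varepsilon w$ is of order at most $(w/n)\,\phi(n)/\phi(w)$. This tends to $0$ by Potter's bounds, because $\phi$ has index $\alpha-1<1$.

We have shown that $(\theta t-F(\theta))/(\varepsilon w)\to r-r^\alpha/(\alpha+1)$ for every $r>0$. These functions of $r$ are concave, and the limit has a unique maximizer in $(0,\infty)$. Hence their suprema converge to the supremum of the limit, which is $(1-1/\alpha)(1+1/\alpha)^{1/(\alpha-1)}$. ∎

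## 5. Lower deviations

In this section Λ is as in Theorem 2.5. For $\delta>0$, let $\mathbb P^\delta_M$ be the law of the coalescent driven by the restriction of Λ to $[0,\delta]$. Its rates satisfy $q_k^\delta(m)\le q_k(m)$.

By the Poisson construction [12], the Λ-coalescent evolves according to $\mathbb P^\delta$ between *large events*. Their times and sizes $y$ form a Poisson process with intensity $ds\,\nu(dy)$ on $(0,\infty)\times(\delta,1)$. A large event of size $y$ takes $k$ blocks to $\xi$ or $\xi+1$ blocks, where $\xi$ is binomial with parameters $k$ and $1-y$.

### 5.1. Coalescents without large events

Let $V_s(z)$ be the solution of $V'=-\psi(V)$ with $V_0=z\le\infty$, so that $V_s(\infty)=v_s$. Since $\phi$ is increasing, $cV_s(z)$ is a subsolution for $c\le1$. Hence
$$V_s(cz)\ge c\,V_s(z)\qquad\text{for }0<c\le1. \tag{5.1}$$
As in [2], the proof of the next lemma uses the monotonicity of $\phi$ as a restoring force for $\log(V/N)$. Here we need exponential moments of that quantity.

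**Lemma 5.1.** *Let $\epsilon\in(0,1)$, $L\ge1$ and $0<\delta\le\epsilon/(8(L+1))$. For all small enough $t$, all $s\le t$ and all $M\le\infty$ with $V_s(M)>t^{-1/2}$,*
$$\mathbb P^\delta_M\big(N_s<e^{-\epsilon}V_s(M)\big)\le t^L.$$

*Proof.* The case $M=\infty$ follows from the finite case by monotonicity in $M$. Let $M<\infty$ and $Y_r:=\log(V_r(M)/N_r)$. By (1.1), the total rate of jumps of size $m>2\delta k$ from $k$ is at most
$$k^2\,\mathbb P\big(\mathrm{Bin}(k-2,\delta)>2\delta k-1\big),$$
which is exponentially small in $k$. As long as $r\le s$ and $Y_r<\epsilon$, we have $N_r>e^{-1}t^{-1/2}$. The probability that such a jump occurs during that period is therefore $o(t^L)$, uniformly in $M$ and $s$. So we may suppress these jumps, and it suffices to bound the probability that $Y$ reaches $\epsilon$ by time $s$.

The remaining jumps of $Y$ have size
$$\Delta=-\log(1-m/k)\le m/k+m^2/k^2\le2m/k\le4\delta.$$
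By (2.1) and (A.1), the sums over these jumps satisfy
$$\sum_m q^\delta_k(m)\Delta\le\phi(k)+1,\qquad\sum_m q_k^\delta(m)\Delta^2\le4.$$
For $\ell\ge1$, let $f(y):=e^{\ell y^+}-\ell y^+$. This function is $C^1$ and satisfies
$$f\ge e^{\ell y^+}/2,\qquad 0\le f'\le\ell e^{\ell y^+},\qquad f''\le\ell^2e^{\ell y^+}\quad(y\neq0).$$
Moreover $f'(Y)=0$ unless $N<V$, and in that case $\phi(N)\le\phi(V)$. The drift of $f(Y)$ is therefore at most
$$f'(Y)\big(\phi(N)+1-\phi(V)\big)+2\ell^2e^{\ell(Y^++4\delta)}\le6\ell^2e^{4\ell\delta}f(Y).$$
Choose $\ell=\log(1/t)/(8\delta)$. Then $6\ell^2e^{4\ell\delta}t=6\ell^2t^{1/2}\le\log2$ for small $t$. The maximal inequality for non-negative supermartingales bounds the probability that $Y$ reaches $\epsilon$ by
$$2/f(\epsilon)\le4t^{\epsilon/(8\delta)}\le4t^{L+1}.\qquad∎$$

### 5.2. Proof of Theorem 2.5

We use the convention $0^0=1$. By the definition of $\kappa$, we have $(1-\eta)^{\kappa-1}>x$. Choose $\epsilon\in(0,1)$ with $e^{-2\kappa\epsilon}(1-\eta)^{\kappa-1}>x$. Then choose $\delta$ as in Lemma 5.1 with $L=\kappa+1$, small enough that also
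$$(1-\delta)(1-\eta)^{\kappa-1}>x. \tag{5.2}$$
Let $\mathcal N$ be the number of large events in $[0,t]$. We first show that
$$\mathbb P(\mathcal N<\kappa,\ N_t\le xv_t)=O(t^{\kappa+1}). \tag{5.3}$$

Condition on the times and sizes of $j<\kappa$ large events. The evolution on $[0,t]$ then consists of $2j+1$ stages: $j+1$ stretches governed by $\mathbb P^\delta$, separated by $j$ large events. We claim that, outside an event of probability $O(t^{\kappa+1})$, at the end of each stage we have $N_r\ge c\,v_r$, where $r$ is the current time. The constant $c$ is the product of a factor $e^{-\epsilon}$ for each stage so far and a factor $1-\eta$ for each large event so far. In particular $c>x$ throughout.

The claim is proved by induction on the stages. For a stretch, it follows from Lemma 5.1 and (5.1), since $c\,v_r\ge2x/t>t^{-1/2}$ for $r\le t$ and small $t$. Large events occur only if $\kappa\ge2$, which forces $\eta<1$. At such an event there are at least $2x/t$ blocks and $y\le\eta$, so the claim follows from Chernoff's bound for the binomial law. This proves (5.3).

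*Proof of (i).* The upper bound follows from (5.3) and $\mathbb P(\mathcal N\ge\kappa)=O(t^\kappa)$.

For the lower bound, assume $(1-\eta)^\kappa<x$. Choose $y_0\in(0,\eta)$ and $\epsilon'\in(0,1)$ with $(1+\epsilon')^{\kappa+2}(1-y_0)^\kappa<x$. Note that $\nu((y_0,1))>0$. Define $t'<t$ by $v_{t'}=(1+\epsilon')v_t$. By concavity, $\phi(2z)\le2\phi(z)$, so
$$t-t'=\int_{v_t}^{(1+\epsilon')v_t}\frac{dz}{z\,\phi(z)}\ge\frac{\log(1+\epsilon')}{2\phi(v_t)}.$$
By (1.2), $N_{t'}\le(1+\epsilon')^2v_t$ with probability tending to one. Independently of this, the interval $(t',t)$ contains at least $\kappa$ events of size greater than $y_0$ with probability at least $c\,\phi(v_t)^{-\kappa}$.

Given these events, apply the law of large numbers for binomial variables to each of the first $\kappa$ of them. With probability tending to one, each multiplies the current upper bound on $N$ by at most $(1+\epsilon')(1-y_0)$. Since $N$ is non-increasing, we then have $N_t\le xv_t$. ∎

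*Proof of (ii).* By (4.1), $v$ is regularly varying at $0$ with index $-1/(\alpha-1)$. Restricting Λ to $[0,\delta]$ changes $\psi(z)$ by $O(z)$, and so replaces $v$ by an equivalent function. Thus (1.2) also holds under $\mathbb P^\delta_\infty$.

We deduce the following fact. If $b,s>0$ and $M_t\sim v_{bt}$, then
$$N_{st}/v_{(b+s)t}\to1\qquad\text{in probability under }\mathbb P^\delta_{M_t}. \tag{5.4}$$
Indeed, for every $\beta\in(0,b)$, we have $N_{(b+\beta)t}\le M_t\le N_{(b-\beta)t}$ with $\mathbb P^\delta_\infty$-probability tending to one. By the Markov property and monotonicity in the initial state, the variable in (5.4) is asymptotically squeezed, in the stochastic order, between $v_{(b+s+\beta)t}/v_{(b+s)t}$ and $v_{(b+s-\beta)t}/v_{(b+s)t}$. We then let $\beta\to0$.

Now condition on exactly $\kappa$ large events, at times $ts_1<\dots<ts_\kappa$ and with sizes $y_1,\dots,y_\kappa$. We track the parameter $b$ for which $N\sim v_{bt}$ in probability. By (1.2) and (5.4), a stretch of length $st$ adds $s$ to $b$. A large event of size $y$ multiplies $N$ by $1-y+o(1)$, and hence multiplies $b$ by $(1-y)^{1-\alpha}$. At time $t$ we have $b=a(s,y)$, so that
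$$N_t/v_t\to a(s,y)^{-1/(\alpha-1)}\qquad\text{in probability}.$$

For fixed $y$, the function $a(\cdot,y)$ is affine and non-constant. The set where it equals $x^{1-\alpha}$ therefore has Lebesgue measure zero. By bounded convergence, $t^{-\kappa}\,\mathbb P(\mathcal N=\kappa,\ N_t\le xv_t)$ tends to the integral in (2.4) restricted to $y\in(\delta,1)^\kappa$.

This restriction does not change the integral. Indeed, $a(s,y)\ge x^{1-\alpha}$ implies $\prod_j(1-y_j)\le x$. For $y_1,\dots,y_\kappa\le\eta$, condition (5.2) then forces $y_j>\delta$ for all $j$. In particular the integral is finite.

Together with (5.3) and $\mathbb P(\mathcal N>\kappa)=O(t^{\kappa+1})$, this proves (2.4). Positivity follows from the lower bound in (i) and (4.1). ∎

## Appendix A. The functions $h_k$ of a Λ-coalescent

For $u\in[0,1]$ we set
$$\gamma_k(u):=\int_{[0,1]}\big((1-uy)^k-1+kuy\big)\,y^{-2}\Lambda(dy),\qquad\gamma_k:=\gamma_k(1).$$

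**Lemma A.1.** *We have $\gamma_k=\sum_m m\,q_k(m)$ and*
$$h_k(u)=\frac{u\gamma_k-\gamma_k(u)}{1-u}\quad(u<1),\qquad0\le\psi(ku)-\gamma_k(u)\le\frac{ku^2}2\quad(u\le1). \tag{A.1}$$

*Proof.* Let $\xi$ be binomial with parameters $k$ and $y$. Then $\mathbb E[(\xi-1)^+]=(1-y)^k-1+ky$ and
$$\mathbb E\big[1-(1-u)^{(\xi-1)^+}\big]=\frac{1-u-(1-uy)^k+u(1-y)^k}{1-u}.$$
Integrating against $y^{-2}\Lambda(dy)$ gives the two identities. The inequality follows from
$$0\le e^{-kz}-(1-z)^k\le k(e^{-z}-1+z)\le kz^2/2,$$
applied to $z=uy$. ∎

**Lemma A.2.** *Let $\psi$ be regularly varying with index $\alpha\in(1,2]$. Then $D_\alpha$ is an increasing bijection from $[0,1)$ to $[0,\alpha-1)$. As $k\to\infty$, we have $h_k(u)/\psi(k)\to D_\alpha(u)$ for $u\in[0,1)$, and $\lambda_k/\psi(k)\to\alpha-1$. Moreover, for $0\le u\le u_*<1$ with $u_*>0$,*
$$u\,\psi(k)\Big(\frac{D_\alpha(u_*)}{u_*}+o(1)\Big)\le h_k(u)\le u\,\psi(k), \tag{A.2}$$
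*where the term $o(1)$ does not depend on $u$.*

*Proof.* The convergence of $h_k(u)/\psi(k)$ follows from (A.1), since $\psi(k)/k\to\infty$. The limit $D_\alpha$ is therefore non-decreasing. It is also analytic and non-constant on $(0,1)$, so it is strictly increasing. Its limits at $0$ and $1$ are $0$ and $\alpha-1$.

Monotonicity and concavity give $h_k(u)\le\lambda_k\le h_k(u)/u$. Letting $k\to\infty$ and then $u\to1$ gives the asymptotics of $\lambda_k$. Concavity also gives $u\,h_k(u_*)/u_*\le h_k(u)\le u\gamma_k\le u\psi(k)$, which implies (A.2). ∎
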